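# A short proof of the Jost–Pais formula for the intermediate long wave equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Killip, Vişan and Wu showed that the transmission coefficient of the intermediate long wave (ILW) Lax operator is a ratio of two regularized Fredholm determinants, times an explicit exponential. We give a short, self-contained proof. After each of the two resolvents is conjugated by its own plane wave, both have the same symbol $1/p$. A single elementary inequality, $|p(\xi)|\ge\delta|\xi|$ on a strip, then supplies all the analysis, and the formula follows from a one-line factorization.

## 1. The theorem

Fix $h>0$ and put
$$
f(\xi)=\xi+\tfrac1{2h}\bigl(e^{-2h\xi}-1\bigr),\qquad 
\Omega^\pm=\{\zeta\in\mathbb C:\ 0<\pm\operatorname{Im}\zeta<\pi/h\}.
$$
Let $L_0=f(-i\partial_x)$ be the self-adjoint Fourier multiplier on $L^2(\mathbb R)$ with symbol $f$. For bounded $q$, the ILW Lax operator is $L_q=L_0-q$, with domain $\mathcal D(L_0)$. Write $R_0(k)=(L_0-f(k))^{-1}$. For $\zeta\in\Omega^\pm$, set
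$$
\zeta'=\zeta\mp\frac{i\pi}h,\qquad c=\frac{\pm i}{1-e^{-2h\zeta}} .
$$
Throughout, the sign is the one for which $\zeta\in\Omega^\pm$.

**Theorem.** *Let $q$ be bounded, measurable and compactly supported, and let $\zeta\in\Omega^\pm$ satisfy $f(\zeta)\notin\sigma(L_q)$. Then the equation*
$$
\phi=e^{i\zeta x}+R_0(\zeta)q\phi,\qquad \phi-e^{i\zeta x}\in L^2(\mathbb R),\tag{1}
$$
*has a unique solution, the limit $\mathfrak t=\lim_{x\to\pm\infty}e^{-i\zeta x}\phi(x)$ exists, and*
$$
\mathfrak t=\frac{\det_2\bigl(1-R_0(\zeta')q\bigr)}{\det_2\bigl(1-R_0(\zeta)q\bigr)}\,\exp\Bigl\{c\int_{\mathbb R}q\,dx\Bigr\}.\tag{2}
$$
*Both determinants are well defined, and the denominator is nonzero.*

For $q\in C_c^\infty(\mathbb R)$ this is the main theorem of Killip, Vişan and Wu [KVW, Theorem 1.2]. The sign in (1) is the one used in their Proposition 2.3 and in their proof. The minus sign in the corresponding display of their introduction is a misprint.

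### Previous work

The Schrödinger prototype of (2) is due to Jost and Pais [JP]. Their method relies on a semi-separable Green's function (see [GM]), which ILW does not have. The ILW perturbation determinant was studied by Harrop-Griffiths, Killip and Vişan [HKV]. The scattering problem was formulated by Kodama, Ablowitz and Satsuma [KAS] and treated rigorously by Perry and Wu [PW].

The only earlier proof of (2) that I know is the one in [KVW, §§2–3]. It uses:

1. the conformal mapping properties of $f$, quoted from Kober;
2. a level-set estimate for the Hilbert–Schmidt norm of $R_0q$;
3. a contour shift in a conditionally convergent integral for the Green's function, which shows that $R_0(\zeta)$ and $R_0(\zeta')$ differ by a rank-one term after conjugation by the unbounded weight $e^{\pm\pi x/h}$;
4. two nested cutoffs and repeated cyclic permutations, to remove that weight from the determinant;
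5. inversion of a localized operator, followed by identification of one of its matrix elements with the integral formula for $\mathfrak t$.

### What is new

The contribution here is a simpler proof. I keep the basic insight of [KVW] that crossing one pole produces a rank-one term, but I use none of their lemmas.

- Items 1 and 2 are replaced by the single inequality (5), which is proved from scratch in a few lines.
- Item 3 becomes the residue at $0$ of an absolutely convergent integral. No Green's function has to be constructed pointwise.
- Item 4 disappears. Each resolvent is conjugated by its own plane wave, and no relative weight remains.
- Item 5 disappears. The solution itself factors one operator through the other, in (10).

Dividing by the plane wave and using two contours is customary for Jost functions [KAS, PW]. Here it is applied to the determinants as well. The segment argument in Step 1 is the classical one of Wolff, Noshiro and Warschawski [W].

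The complete proof is Section 2. Section 3, which is not needed for the Theorem, shows that the same argument covers all $q\in L^1\cap L^2$.

### Standard facts used

For a Hilbert–Schmidt operator $A$, one has $\det_2(1+A)=\prod_j(1+\lambda_j)e^{-\lambda_j}$, where the $\lambda_j$ are the nonzero eigenvalues of $A$ with algebraic multiplicity [S, Ch. 9]. Consequently:

- $\det_2(1+A)\ne0$ if and only if $1+A$ is injective;
- $\det_2(1+F)=(1+\operatorname{tr}F)e^{-\operatorname{tr}F}$ if $F$ has rank at most one;
- $\det_2(1-AB)=\det_2(1-BA)$ if $A:H_1\to H_2$ is Hilbert–Schmidt and $B:H_2\to H_1$ is bounded.

We also use the product rule for Hilbert–Schmidt operators $A,B$ (see [S, Ch. 9] or [BCG]):
$$
\det{}_2\bigl((1+A)(1+B)\bigr)=\det{}_2(1+A)\,\det{}_2(1+B)\,e^{-\operatorname{tr}(AB)}.\tag{3}
$$
The Fourier transform is $\widehat u(\xi)=\int e^{-ix\xi}u(x)\,dx$.

## 2. Proof of the Theorem

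### Step 1. One symbol and one inequality

Since $e^{-2h\zeta'}=e^{-2h\zeta}$, we have for both $k=\zeta$ and $k=\zeta'$
$$
f(k+\xi)-f(k)=p(\xi):=\xi+\tfrac1{2h}e^{-2h\zeta}\bigl(e^{-2h\xi}-1\bigr).\tag{4}
$$
Let $S$ be the closed strip between the lines $\mathbb R-\zeta$ and $\mathbb R-\zeta'$. Thus $\zeta+S$ is the closure of $\Omega^\pm$, and $0$ is an interior point of $S$. We claim that for some $\delta>0$,
$$
|p(\xi)|\ge\delta|\xi|\qquad(\xi\in S).\tag{5}
$$

The substitution $w=e^{-h(\zeta+\xi)}$ maps $S$ homeomorphically onto $\{w\neq0:\mp\operatorname{Im}w\ge0\}$ and turns $h\,p'(\xi)\,d\xi$ into $(w-w^{-1})\,dw$. Let $a$ and $b$ be the images of $0$ and $\xi$, and let $w_t=a+t(b-a)$. Since $a\notin\mathbb R$, we have $\mp\operatorname{Im}w_t>0$ for $0\le t<1$. Integrating along this segment gives
$$
h\,p(\xi)=(b-a)\int_0^1\bigl(w_t-w_t^{-1}\bigr)\,dt .
$$
The integral is nonzero, because $\operatorname{Im}(w_t-w_t^{-1})=(1+|w_t|^{-2})\operatorname{Im}w_t$ has a fixed strict sign for $t<1$. Also $p'(0)=1-a^2\ne0$. So the entire function $p(\xi)/\xi$ has no zero in $S$. Uniformly in $S$, its modulus tends to $1$ as $\operatorname{Re}\xi\to+\infty$ and to $\infty$ as $\operatorname{Re}\xi\to-\infty$. This proves (5).

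For $k\in\{\zeta,\zeta'\}$, the symbol of $R_0(k)$ is $\eta\mapsto1/p(\eta-k)$, which lies in $L^2\cap L^\infty(\mathbb R)$ by (5). Hence $R_0(k)$ is bounded on $L^2$ and is convolution with an $L^2$ function. In particular, it maps $L^2$ into the bounded continuous functions, and $R_0(k)q$ is Hilbert–Schmidt.

### Step 2. The solution

For $\theta,v\in L^2(\mathbb R)$,
$$
\theta=R_0(\zeta)(q\theta+v)\quad\Longleftrightarrow\quad \theta\in\mathcal D(L_0)\ \text{ and }\ (L_q-f(\zeta))\theta=v .
$$
By hypothesis there is exactly one such $\theta$ for each $v$. Taking $v=qe^{i\zeta x}$ gives the unique solution $\phi=e^{i\zeta x}+\theta$ of (1), which is continuous by Step 1. Taking $v=0$ shows that $\det_2(1-R_0(\zeta)q)\neq0$.

### Step 3. Dividing by the plane waves

Let $I$ be a bounded interval containing $\operatorname{supp}q$. For $u\in L^2(I)$, $k\in\{\zeta,\zeta'\}$ and $x\in\mathbb R$, define
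$$
(K_ku)(x):=e^{-ikx}\bigl[R_0(k)(e^{ik\,\cdot}qu)\bigr](x)
=\frac1{2\pi}\int_{\mathbb R-k}\frac{e^{ix\xi}\,\widehat{qu}(\xi)}{p(\xi)}\,d\xi .\tag{6}
$$
The second equality is Fourier inversion together with (4). Only the contour depends on $k$.

The function $\widehat{qu}$ is entire, bounded on $S$, and square integrable on horizontal lines. So by (5), both integrals converge absolutely, and for fixed $x$ the integrand is $O(1/|\xi|)$ in $S$. Its only singularity in $S$ is at $0$, where it has residue $\widehat{qu}(0)/(1-e^{-2h\zeta})$. The line $\mathbb R-\zeta$ lies below $0$ for the upper sign and above $0$ for the lower sign. The residue theorem therefore gives
$$
(K_\zeta u)(x)-(K_{\zeta'}u)(x)=c\int qu\,dy=:\ell(u)\qquad\text{for all }x\in\mathbb R.\tag{7}
$$

Put $m=e^{-i\zeta x}\phi$, and let $\mathbf 1$ denote the constant function. By (1) and (7),
$$
m=\mathbf 1+K_\zeta m=\bigl(1+\ell(m)\bigr)\mathbf 1+K_{\zeta'}m .\tag{8}
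$$
By Step 1, $|K_{\zeta'}m(x)|\le Ce^{x\operatorname{Im}\zeta'}$. This tends to $0$ as $x\to\pm\infty$, because $\pm\operatorname{Im}\zeta'<0$. Hence the limit $\mathfrak t$ exists and equals $1+\ell(m)$.

### Step 4. The factorization

Now regard $K_k$ as an operator on $L^2(I)$. Then $K_k=BA$ and $R_0(k)q=AB$, where $Au=R_0(k)(qe^{ik\,\cdot}u)$ is Hilbert–Schmidt and $Bv=(e^{-ik\,\cdot}v)|_I$ is bounded. Thus
$$
\det{}_2(1-K_k)=\det{}_2\bigl(1-R_0(k)q\bigr),\qquad k\in\{\zeta,\zeta'\}.\tag{9}
$$

Let $Fu=\ell(u)\,m$. Since $(1-K_\zeta)m=\mathbf 1$ by (8), identity (7) says exactly that
$$
1-K_{\zeta'}=(1-K_\zeta)(1+F).\tag{10}
$$
We have $\det_2(1+F)=\mathfrak t\,e^{-\ell(m)}$ and $\operatorname{tr}(K_\zeta F)=\ell(K_\zeta m)=\ell(m)-\ell(\mathbf 1)$. The product rule (3) gives
$$
\det{}_2(1-K_{\zeta'})=\det{}_2(1-K_\zeta)\;\mathfrak t\;e^{-\ell(\mathbf 1)} .
$$
Since $\ell(\mathbf 1)=c\int q$, this and (9) prove (2). $\qquad\blacksquare$

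## 3. Complement: potentials without compact support

No exponential weight appears in (7) or (10), so compact support can be dropped. By (5), the function
$$
r(\xi)=\frac1{p(\xi)}-\frac1{p'(0)\,\xi}
$$
is holomorphic and $O\bigl((1+|\xi|)^{-1}\bigr)$ on $S$. By the Hausdorff–Young inequality, the inverse Fourier transform $\check r$ of $r|_{\mathbb R}$ lies in $L^2\cap L^4$. Put
$$
g=c\,1_{\{\pm x>0\}}+\check r .
$$

For $q$ as in the Theorem, we have $K_\zeta u=g*(qu)$. To see this, move the part of (6) containing $r$ to the real line by Cauchy's theorem. In the other part, use $1/\xi=\pm i\int_{\pm t>0}e^{-it\xi}\,dt$ for $\xi\in\mathbb R-\zeta$. So the following statement extends the Theorem.

**Proposition.** *Let $q\in L^1\cap L^2(\mathbb R)$ and $\zeta\in\Omega^\pm$, with $\det_2(1-R_0(\zeta)q)\ne0$. Then $m=1+g*(qm)$ has a unique bounded solution, and $\lim_{x\to\pm\infty}m(x)$ equals the right side of (2).*

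*Proof.* The operators $R_0(k)q$ are Hilbert–Schmidt as in Step 1. We work in $H=L^2(|q|\,dx)$, which contains all bounded measurable functions.

For $u\in H$, Hölder's inequality gives $qu\in L^1\cap L^{4/3}$. So $\check r*(qu)$ is continuous and vanishes at infinity. Hence $K_\zeta u:=g*(qu)$ is bounded and continuous, and it tends to $\ell(u)=c\int qu$ as $x\to\pm\infty$.

Define $K_{\zeta'}$ by (7). Both $K_\zeta$ and $K_{\zeta'}$ are Hilbert–Schmidt on $H$, because $\ell$ is bounded and
$$
\iint|q(x)|\,|g(x-y)|^2\,|q(y)|\,dx\,dy\le2|c|^2\|q\|_{L^1}^2+2\|\check r\|_{L^2}^2\|q\|_{L^2}^2 .
$$

For bounded, compactly supported $q$, the proof of (9) works unchanged with $H$ in place of $L^2(I)$. Apply this to $q1_{E_n}$, where $E_n=\{x:|x|\le n,\ |q(x)|\le n\}$, to get
$$
\det{}_2\bigl(1-1_{E_n}K_k1_{E_n}\bigr)=\det{}_2\bigl(1-R_0(k)q1_{E_n}\bigr).
$$
As $n\to\infty$, the operators converge in Hilbert–Schmidt norm by dominated convergence. Since $\det_2$ is continuous in that norm [S, Ch. 9], (9) holds for $q$.

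In particular, $1-K_\zeta$ is invertible on $H$. The element $m=(1-K_\zeta)^{-1}\mathbf 1$, extended to $\mathbb R$ by $m=\mathbf 1+K_\zeta m$, is therefore the unique bounded solution. Its limit is $1+\ell(m)$. The factorization (10) and the computation following it apply verbatim. $\qquad\blacksquare$

## References

[BCG] T. Britz, A. Carey, F. Gesztesy, R. Nichols, F. Sukochev, D. Zanin, *The product formula for regularized Fredholm determinants*, Proc. Amer. Math. Soc. Ser. B **8** (2021).

[GM] F. Gesztesy, K. A. Makarov, *(Modified) Fredholm determinants for operators with matrix-valued semi-separable integral kernels revisited*, arXiv:math/0312267.

[HKV] B. Harrop-Griffiths, R. Killip, M. Vişan, *A priori bounds and equicontinuity of orbits for the intermediate long wave equation*, arXiv:2506.23868.

[JP] R. Jost, A. Pais, *On the scattering of a particle by a static potential*, Phys. Rev. **82** (1951), 840–851.

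[KAS] Y. Kodama, M. J. Ablowitz, J. Satsuma, *Direct and inverse scattering problems of the nonlinear intermediate long wave equation*, J. Math. Phys. **23** (1982), 564–576.

[KVW] R. Killip, M. Vişan, Y. Wu, *A Jost–Pais theorem for the intermediate long wave equation*, arXiv:2610.24966.

[PW] P. Perry, Y. Wu, *The direct scattering transform for the intermediate long wave equation*, arXiv:2609.32598.

[S] B. Simon, *Trace Ideals and Their Applications*, 2nd ed., Math. Surveys Monogr. 120, Amer. Math. Soc., 2005.

[W] J. Wolff, *L'intégrale d'une fonction holomorphe et à partie réelle positive dans un demi-plan est univalente*, C. R. Acad. Sci. Paris **198** (1934), 1209–1210.
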